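\documentclass{siamart220329}

\usepackage{amsfonts,amsmath,amssymb}

\newsiamremark{remark}{Remark}
\newsiamremark{example}{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\numberwithin{algorithm}{section}

\headers{Generic stability of the EIM}{}
\title{Polynomial stability of the empirical interpolation method for almost every parametrized family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Lebesgue constant of the empirical interpolation method (EIM) can equal $2^n-1$, although computations show slow polynomial growth. We prove that polynomial growth is the generic behavior. For almost every parametrized family of finite smoothness, in the sense of prevalence, the Lebesgue constant of the unmodified EIM lies between $n^{1/2}$ and $n^{3/2}$, up to logarithms, at every step at which a tolerance can stop the iteration. These exponents are independent of the smoothness and of the spatial and parametric dimensions. For an arbitrary finite set of snapshots, we also show that a small random perturbation of the data gives, with high probability, a linear bound on the Lebesgue constant at termination.
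\end{abstract}

\begin{keywords}
Empirical interpolation method, Lebesgue constant, magic points, cross approximation, prevalence, smoothed analysis.
\end{keywords}

\begin{MSCcodes}
41A05, 41A17, 41A46, 65D05
\end{MSCcodes}

\section{Introduction}
Reduced models of parametrized Partial Differential Equations (PDEs) are fast only if the coefficients can be written as short sums of products of a function of the position and a function of the parameter. The Empirical Interpolation Method (EIM) of Barrault, Maday, Nguyen and Patera \cite{BMNP} is the standard way to produce such sums. Given a family $K=\{g_\mu:\mu\in\mathcal P\}\subset C(\Omega)$, it greedily selects $n$ snapshots and $n$ points, and replaces $g_\mu$ by its interpolant $\Pi_ng_\mu$. The same iteration is known as cross approximation and as Gaussian elimination with complete pivoting \cite{BMS}.

The reliability of the method is measured by the Lebesgue constant $\Lambda_n=\|\Pi_n\|$. It determines how errors in the point values are amplified and how well functions outside $K$ are interpolated. The general a priori bound is
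\begin{equation}\label{classical}
\Lambda_n\leq2^n-1,
\end{equation}
and it is attained by artificial examples \cite{BMNP,MNPP}. In computations the growth is polynomial of low degree and often linear \cite{MNPP,BMS,MMT}. This discrepancy has accompanied the EIM since its introduction, and it enters the convergence theory. For the error $E_n=\sup_\mu\|g_\mu-\Pi_ng_\mu\|$, Li \cite{Li} sharpened the width estimates of Maday, Mula and Turinici \cite{MMT} to
\begin{equation}\label{Libound}
E_{n-1}\leq C(1+\Lambda_{n-1})\Big(\prod_{k=1}^{n-1}(1+\Lambda_k)\Big)^{\frac1n}n\,\varepsilon_n({\rm co}(K)),
\end{equation}
where $\varepsilon_n({\rm co}(K))$ are the entropy numbers of the symmetric convex hull. He left a rigorous estimate of $\Lambda_n$ as an open problem.

Recent work avoids this problem in two ways. Gilles \cite{Gilles} bounds $\min_{k<n}E_k$ by a determinant. This gives convergence rates without Lebesgue constants, but does not estimate $\Lambda_n$. Li, Wang and Zhang \cite{LWZ} obtain $\Lambda_n=O(n)$ by exchanging previously selected points, so their points are no longer nested. Other point selections and oversampling are studied in \cite{DG,PDG}. For the original greedy rule, the polynomial bounds that we know of rely on special structure, such as univariate polynomials for Leja points \cite{AN} or positive definite Sobolev kernels \cite{DS,WSH}.

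In this paper we show that the unmodified EIM is polynomially stable for almost every family. Let $\Omega=[0,1]^d$ and $\mathcal P=[0,1]^p$, and let $\mathcal C$ be the space of families $\mu\mapsto g_\mu\in C^m(\Omega)$ that are $l$ times continuously differentiable in $\mu$. For almost every family in $\mathcal C$, whenever the EIM is stopped by a tolerance after $n$ steps,
\begin{equation}\label{ours}
C^{-1}n^{\frac12}\log^{-\kappa}(n+2)\leq\Lambda_n\leq Cn^{\frac32}\log^\kappa(n+2).
\end{equation}
Here $d,p,m,l\geq1$ are arbitrary, and $C,\kappa$ do not depend on the tolerance. The upper bound also holds for the geometric mean that occurs in \eqref{Libound}. ``Almost every'' is meant in the sense of prevalence \cite{Christensen,HSY}. Concretely, \eqref{ours} holds with probability one after an arbitrarily small random perturbation of any given family in $\mathcal C$. The exceptional set is not empty, since equality in \eqref{classical} occurs for a $C^\infty$ family.

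The main step is a Markov inequality that holds simultaneously for all linear combinations of $n$ snapshots of a generic family. Because it is uniform, the complicated dependence of the greedy choices on the family plays no role. The inequality forces the selected points and parameters to be polynomially separated. Generic families are also quantitatively independent on separated sets, and therefore a large Lebesgue constant forces a large error $E_n$. Several ingredients have antecedents. Separation through a derivative bound is used for Leja points in \cite{AN}, and the trade-off between accuracy and stability is familiar for kernel interpolation \cite{DS}. Our uniform lower bound is a multilevel relative of the restricted isometry property and is proved by a covering argument as in \cite{BDDW}.

Our second result applies to every finite set of snapshots, including samples of analytic families. If the entries are perturbed by independent noise of size $\sigma\geq d_\rho(K)$, where $d_\rho(K)$ is the Kolmogorov width, then the EIM reaches the noise level in $O(\rho\log(1/\sigma))$ steps, and with high probability
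\begin{equation}\label{ours2}
\Lambda_n\leq160(n+1)
\end{equation}
at termination. This is a smoothed analysis in the spirit of \cite{SST,Urschel}, which concern the growth factor of Gaussian elimination without pivoting and with partial pivoting.

Section \ref{secPre} describes the algorithm and the multilevel norms used in the analysis. Section \ref{secMain} contains the proof of \eqref{ours}, and Section \ref{secNoise} that of \eqref{ours2}.

\section{Empirical Interpolation}\label{secPre}
We write $G(x,\mu)=g_\mu(x)$. The symbol $\|\bullet\|$ denotes the uniform norm, and distances between points are measured in the maximum norm. Fix integers $d,p,m,l\geq1$. Let $\mathcal C$ be the Banach space of functions $G$ on $\Omega\times\mathcal P=[0,1]^d\times[0,1]^p$ whose derivatives of order at most $m$ in $x$ and at most $l$ in $\mu$, mixed ones included, are continuous. The norm $\|G\|_{\mathcal C}$ is the largest uniform norm of these derivatives. We set
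\[
\alpha:=\frac md+\frac lp.
\]

\subsection{The Greedy Algorithm}\label{subsecAlg}
We allow an inexact search, as in Algorithm \ref{EIM}. The classical EIM is the case $\gamma=1$.

\begin{algorithm}
\caption{Weak Empirical Interpolation Method}\label{EIM}
Input: a family $G$ and a constant $\gamma\in(0,1]$;

Initialization: set $\Pi_0=0$, $S_0=G$ and $E_0=\|G\|$;

\textbf{For} $n=1,2,\ldots$, as long as $E_{n-1}>0$

$\qquad$Step 1: select $(x_n,\mu_n)$ such that $|S_{n-1}(x_n,\mu_n)|\geq\gamma E_{n-1}$;

$\qquad$Step 2: let $\Pi_n$ interpolate at $x_1,\ldots,x_n$ from $X_n={\rm span}\{g_{\mu_1},\ldots,g_{\mu_n}\}$;

$\qquad$Step 3: set $S_n(\cdot,\mu)=g_\mu-\Pi_ng_\mu$ and $E_n=\|S_n\|$;

\textbf{EndFor}
\end{algorithm}

Let $h_1,\ldots,h_n\in X_n$ be the cardinal functions, so that
\[
\Pi_nf=\sum_{i=1}^nf(x_i)h_i,\qquad\Lambda_n:=\|\Pi_n\|_{C(\Omega)\to C(\Omega)}=\max_{x\in\Omega}\sum_{i=1}^n|h_i(x)|.
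\]
The norm of $\Pi_n$ on ${\rm span}\{K\}$, which is used in \cite{Li}, is at most $\Lambda_n$.

The residual $S_n$ is the Schur complement of the matrix $(G(x_i,\mu_j))_{i,j\leq n}$ in $G$; see \cite{BMS}. Hence there are functions $\tilde h_j$ on $\mathcal P$ with
\begin{equation}\label{schur}
S_n(x,\mu)=G(x,\mu)-\sum_{i=1}^nh_i(x)G(x_i,\mu)=G(x,\mu)-\sum_{j=1}^n\tilde h_j(\mu)G(x,\mu_j),
\end{equation}
and $S_n$ vanishes if $x\in\{x_1,\ldots,x_n\}$ or $\mu\in\{\mu_1,\ldots,\mu_n\}$. In particular, no point and no parameter is selected twice. Since a determinant is the product of its pivots, Step 1 gives
\begin{equation}\label{pivots}
\prod_{i=k}^{n-1}E_i\leq\gamma^{-(n-k)}\big|\det\big(S_k(x_i,\mu_j)\big)_{k<i,j\leq n}\big|,\qquad0\leq k<n.
\end{equation}

The sequence $\{E_n\}$ need not be monotone. We call $n\geq1$ a \emph{stopping index} if
\[
E_n\leq\gamma^{-1}\min_{k<n}E_k.
\]
If the iteration is halted as soon as the error $E_n$, or the modulus of the next pivot, falls below a tolerance, and at least one step has been taken, then it halts at a stopping index.

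The use of \eqref{pivots} together with singular values is due to Gilles \cite{Gilles}. We need the following form of his argument.

\begin{lemma}\label{detlemma}
Let $A\in\mathbb R^{n\times n}$. Suppose that for each $s\geq1$ some matrix $R_s$ of rank less than $s$ differs from $A$ by at most $w_s$ in each entry. Then
\[
|\det A|^{\frac1n}\leq\sqrt{2en}\,\Big(\prod_{i=1}^nw_{\lceil i/2\rceil}\Big)^{\frac1n}.
\]
\end{lemma}
\begin{proof}
Let $s=\lceil i/2\rceil$. By Weyl's inequality, the $i$-th singular value of $A$ is at most the $s$-th singular value of $A-R_s$. The latter is at most $\|A-R_s\|_F/\sqrt s\leq nw_s\sqrt{2/i}$. Multiply over $i$ and use $n!\geq(n/e)^n$.
\end{proof}

\subsection{Multilevel Norms}
Let $r=\max(m,l)+2$. For $j\geq0$, let $\{\varphi_{j\lambda}\}_\lambda$ be the tensor product cardinal B-splines of order $r$ and mesh size $2^{-j}$ that do not vanish identically on $\Omega$, and let $V_j\subset C^m(\Omega)$ be their span. We use the following standard facts \cite{DL,DP}, whose constants are independent of $j$.
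\begin{itemize}
\item[(S1)] The $\varphi_{j\lambda}$ are nonnegative and sum to one on $\Omega$. At most $r^d$ of them are nonzero at any point. Each is nonzero only in an open cube of side $r2^{-j}$, and $\|\varphi_{j\lambda}\|_{C^m}\leq C2^{jm}$.
\item[(S2)] $V_j\subset V_{j+1}$, $\dim V_j\leq C2^{jd}$, and $\max_\lambda|v_\lambda|\leq C\|\sum_\lambda v_\lambda\varphi_{j\lambda}\|$.
\item[(S3)] There are bounded linear operators $Q_j:C(\Omega)\to V_j$ with $\|f-Q_jf\|\leq C2^{-jm}\|f\|_{C^m}$.
\end{itemize}
The corresponding objects on $\mathcal P$, with $(p,l)$ in place of $(d,m)$, are denoted by $\psi_{k\nu}$, $\tilde V_k$ and $\tilde Q_k$.

An operator acting in $x$ commutes with differentiation in $\mu$. Therefore
\begin{equation}\label{mixed}
\|((I-Q_j)G)(x,\cdot)\|_{C^l}\leq C2^{-jm}\|G\|_{\mathcal C},\qquad x\in\Omega.
\end{equation}
It follows that $\|(I-\tilde Q_k)(I-Q_j)G\|\leq C2^{-jm-kl}\|G\|_{\mathcal C}$. This function differs from $G$ by a sum of at most $\dim V_j+\dim\tilde V_k$ products. Thus $d_n(K)\leq Cn^{-\alpha}\|G\|_{\mathcal C}$, and Lemma \ref{detlemma} applies to every matrix $(G(x_i,\mu_j))$ with $w_s=Cs^{-\alpha}\|G\|_{\mathcal C}$. Together with \eqref{pivots}, this gives for every $G\in\mathcal C$
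\begin{equation}\label{mean}
\Big(\prod_{k=0}^{n-1}E_k\Big)^{\frac1n}\leq C\gamma^{-1}\|G\|_{\mathcal C}\,n^{\frac12-\alpha}.
\end{equation}
For $d=p=1$ this estimate is contained in \cite{Gilles}.

A finite set is called \emph{$J$-separated} if its points have mutual distances at least $r2^{-J}$. For $n,J\geq1$, let $\mathcal M_{n,J}(\mathcal P)$ be the set of signed measures $c=\sum_{i=1}^nc_i\delta_{y_i}$ on $\mathcal P$ with $n$ distinct $J$-separated points $y_i$. Zero coefficients are allowed. If this set is nonempty, then $\log n\leq CJ$. We write $\langle c,f\rangle=\sum_ic_if(y_i)$ and define
\[
\|c\|_J^2:=\sum_{k=0}^J4^{-kl}\sum_\nu\langle c,\psi_{k\nu}\rangle^2.
\]
For measures $a\in\mathcal M_{n,J}(\Omega)$, the quantity $\|a\|_J$ is defined in the same way with $m$ and $\varphi_{j\lambda}$. The next lemma also holds on $\Omega$, with $m$ in place of $l$.

\begin{lemma}\label{normlemma}
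Let $c\in\mathcal M_{n,J}(\mathcal P)$ and $0\leq k\leq J$. Let $\mathcal I$ be the set of $i$ for which $y_i$ has distance at least $r2^{-k}$ from the other $n-1$ points. Then
\begin{equation}\label{coef}
\Big(\sum_{i\in\mathcal I}c_i^2\Big)^{\frac12}\leq C2^{kl}\|c\|_J.
\end{equation}
Moreover, every $f\in C^l(\mathcal P)$ satisfies
\begin{equation}\label{dual}
|\langle c,f\rangle|\leq C\sqrt{nJ}\,\|f\|_{C^l}\|c\|_J.
\end{equation}
\end{lemma}
\begin{proof}
If $i\in\mathcal I$ and $\psi_{k\nu}(y_i)\neq0$, then $\psi_{k\nu}$ vanishes at the other points. By (S1), $\sum_\nu\psi_{k\nu}(y_i)^2\geq r^{-p}$. Hence $\sum_\nu\langle c,\psi_{k\nu}\rangle^2\geq r^{-p}\sum_{i\in\mathcal I}c_i^2$, which proves \eqref{coef}.

Write $f=\sum_{k=0}^J(\tilde Q_k-\tilde Q_{k-1})f+(f-\tilde Q_Jf)$ with $\tilde Q_{-1}=0$. By (S2) and (S3), the $k$-th term belongs to $\tilde V_k$ and has B-spline coefficients bounded by $C2^{-kl}\|f\|_{C^l}$. At each level, $\langle c,\psi_{k\nu}\rangle\neq0$ for at most $r^pn$ indices $\nu$. The Cauchy--Schwarz inequality over all pairs $(k,\nu)$ bounds the contribution of the sum by the right side of \eqref{dual}. The remainder contributes at most $C2^{-Jl}\|f\|_{C^l}\sum_i|c_i|$. By \eqref{coef} with $k=J$, this is at most $C\sqrt n\|f\|_{C^l}\|c\|_J$.
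\end{proof}

\section{Stability of the EIM}\label{secMain}
We first isolate a deterministic property of $G$ and prove that almost every family has it. The analysis of the algorithm then uses no randomness.

\subsection{Nondegenerate Families}
For $c=\sum_ic_i\delta_{y_i}$ on $\mathcal P$ and $a=\sum_ia_i\delta_{z_i}$ on $\Omega$, let
\[
Gc:=\sum_ic_iG(\cdot,y_i),\qquad G^\top a:=\sum_ia_iG(z_i,\cdot).
\]
Set $\kappa_0:=4+\max(m/d,l/p)$.

\begin{definition}
A family $G\in\mathcal C$ is \emph{nondegenerate} if there are $\beta>0$ and probability measures $\pi_{n,J}$ on $\Omega$ and $\tilde\pi_{n,J}$ on $\mathcal P$ such that, for all $n,J\geq1$,
\begin{subequations}
\begin{align}
\int_\Omega|Gc|\,d\pi_{n,J}&\geq\beta n^{-\frac md}J^{-\kappa_0}\|c\|_J,\qquad c\in\mathcal M_{n,J}(\mathcal P),\label{NDx}\\
\int_{\mathcal P}|G^\top a|\,d\tilde\pi_{n,J}&\geq\beta n^{-\frac lp}J^{-\kappa_0}\|a\|_J,\qquad a\in\mathcal M_{n,J}(\Omega).\label{NDy}
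\end{align}
\end{subequations}
\end{definition}

In particular, the right sides are lower bounds for $\|Gc\|$ and $\|G^\top a\|$. For fixed $\beta$ the condition defines a closed subset of $\mathcal C$, by weak$^*$ compactness of the probability measures. Hence the nondegenerate families form a Borel set.

A Borel set $\mathcal G\subset\mathcal C$ is \emph{prevalent} if there is a random element $\Xi$ of $\mathcal C$, with compactly supported law, such that $G_0+\Xi\in\mathcal G$ almost surely for every $G_0\in\mathcal C$. One then says that almost every $G$ belongs to $\mathcal G$. In finite dimensions this is the same as full Lebesgue measure \cite{Christensen,HSY}. We take
\begin{equation}\label{probe}
\Xi(x,\mu)=\sum_{j,k\geq0}\frac{2^{-jm-kl}}{(j+1)^2(k+1)^2}\sum_{\lambda,\nu}\xi_{j\lambda k\nu}\,\varphi_{j\lambda}(x)\psi_{k\nu}(\mu),
\end{equation}
where the $\xi_{j\lambda k\nu}$ are independent and uniform on $[-1,1]$. By (S1), the term with indices $(j,k)$ has $\mathcal C$-norm at most $C(j+1)^{-2}(k+1)^{-2}$. Thus $\|\Xi\|_{\mathcal C}\leq C$, and the law of $\Xi$ has compact support.

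We use Ball's cube slicing theorem \cite{Ball} in the following form. If $\xi_1,\xi_2,\ldots$ are independent and uniform on $[-1,1]$ and $v\neq0$ is a finite vector, then
\begin{equation}\label{smallball}
\mathbb P\Big(\Big|b+\sum_iv_i\xi_i\Big|\leq t\|v\|_{\ell_2}\Big)\leq\sqrt2\,t,\qquad b\in\mathbb R,\ t>0.
\end{equation}

\begin{theorem}\label{genericthm}
For every $G_0\in\mathcal C$ and $\sigma>0$, the family $G=G_0+\sigma\Xi$ is nondegenerate with probability one. In particular, almost every $G\in\mathcal C$ is nondegenerate.
\end{theorem}
\begin{proof}
By symmetry it suffices to prove \eqref{NDx}. Let $A\geq1$ be a large parameter. In this proof $C$ may depend on $G_0$ and $\sigma$, but not on $A$, $n$, $J$ or the random variables. Fix $n,J\geq1$ with $\mathcal M_{n,J}(\mathcal P)\neq\emptyset$. Let $j$ be the smallest integer with $(2^j/r)^d\geq AnJ$, and put
\[
Z=\Omega\cap r2^{-j}\mathbb Z^d,\qquad\omega=\frac{\sigma r^{-d/2}2^{-jm}}{(j+1)^2(J+1)^2}.
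\]
Then $Z$ is $j$-separated and
\begin{equation}\label{sizes}
|Z|\geq AnJ,\qquad2^j\leq2r(AnJ)^{\frac1d},\qquad j\leq C(J+\log A).
\end{equation}

First consider a fixed $c\in\mathcal M_{n,J}(\mathcal P)$ with $\|c\|_J=1$. Condition on all variables in \eqref{probe} except those whose spatial level is $j$ and whose parametric level is $k\leq J$. For $z\in Z$, the value $(Gc)(z)$ is then a constant plus
\[
\frac{\sigma2^{-jm}}{(j+1)^2}\sum_\lambda\sum_{k\leq J}\sum_\nu\varphi_{j\lambda}(z)\frac{2^{-kl}\langle c,\psi_{k\nu}\rangle}{(k+1)^2}\,\xi_{j\lambda k\nu}.
\]
Since $\sum_\lambda\varphi_{j\lambda}(z)^2\geq r^{-d}$, the coefficient vector of this linear form has $\ell_2$-norm at least $\omega$. Different points of $Z$ involve disjoint sets of indices $\lambda$, so the forms are independent. By \eqref{smallball}, each event $|(Gc)(z)|\leq\omega/50$ has conditional probability at most $0.03$. The probability that at least half of these events occur is therefore at most
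\begin{equation}\label{single}
2^{|Z|}(0.03)^{|Z|/2}\leq e^{-|Z|}\leq e^{-AnJ}.
\end{equation}

Next we make this estimate uniform in $c$. Identify $c$ with the vector of its coefficients and points. By \eqref{coef}, the measures in $\mathcal M_{n,J}(\mathcal P)$ with $\|c\|_J=1$ form a subset $\mathcal S$ of $[-C2^{Jl},C2^{Jl}]^n\times\mathcal P^n$. Since $l\geq1$ and $\|G\|_{\mathcal C}\leq C$, two elements of $\mathcal S$ whose coordinates differ by at most $\eta$ satisfy
\[
\|Gc-Gc'\|\leq Cn2^{Jl}\eta.
\]
Choose $\eta=\omega/(C'n2^{Jl})\leq1$, with $C'$ so large that the right side is at most $\omega/100$. Let $\mathcal N$ be a maximal subset of $\mathcal S$ with mutual distances greater than $\eta$. It is a deterministic $\eta$-net of $\mathcal S$. By \eqref{sizes} and $\log n\leq CJ$,
\[
\log|\mathcal N|\leq n(p+1)\log(C2^{Jl}/\eta)\leq Cn(J+j)\leq CnJ(1+\log A).
\]
For large $A$ this is at most $AnJ/2$. Apply \eqref{single} to each element of $\mathcal N$. Outside an event of probability $e^{-AnJ/2}$, every $c\in\mathcal S$ satisfies $|(Gc)(z)|\geq\omega/100$ at half of the points of $Z$. If $\pi_{n,J}$ is the uniform measure on $Z$, then by homogeneity
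\[
\int_\Omega|Gc|\,d\pi_{n,J}\geq\frac\omega{200}\|c\|_J,\qquad c\in\mathcal M_{n,J}(\mathcal P).
\]
By \eqref{sizes}, $\omega/200\geq\beta n^{-m/d}J^{-\kappa_0}$ for some $\beta>0$ that depends on $A$ but not on $n$ or $J$. Thus \eqref{NDx} holds for all $n,J$ with probability at least $1-\sum_{n,J\geq1}e^{-AnJ/2}$. This tends to one as $A\to\infty$.
\end{proof}

\subsection{Bounds of the Lebesgue Constant}
For the rest of this section $G$ is nondegenerate. The constant $C$ may depend on $G$ and $\gamma$, and the exponent $\kappa$ only on $d,p,m,l$. Both may change between occurrences. Neither depends on $n$ or on the choices made in Step 1. We write
\[
U\lessapprox V\qquad\text{if}\qquad U\leq C\log^\kappa(n+2)\,V,
\]
and we set
\[
b:=\frac1d+\frac1{2m},\qquad\tilde b:=\frac1p+\frac1{2l}.
\]

The following Markov inequality is the key to the analysis. The separation of the parameters enters it only through the logarithmic quantity $J$.

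\begin{lemma}\label{markov}
Let $u=Gc$ with $c\in\mathcal M_{n,J}(\mathcal P)$. Then
\[
|u(x)-u(x')|\leq Cn^bJ^\kappa\,|x-x'|\,\|u\|,\qquad x,x'\in\Omega.
\]
The same holds on $\mathcal P$ for $u=G^\top a$ with $a\in\mathcal M_{n,J}(\Omega)$, with $\tilde b$ in place of $b$.
\end{lemma}
\begin{proof}
Apply \eqref{dual} to the $x$-derivatives of $G$, and then use \eqref{NDx}:
\[
\|u\|_{C^m}\leq C\sqrt{nJ}\,\|c\|_J\leq Cn^{\frac12+\frac md}J^{\kappa_0+\frac12}\|u\|.
\]
The Landau--Kolmogorov inequality on an interval \cite[Chapter 2]{DL}, used along coordinate lines, gives $\|\nabla u\|\leq C\|u\|^{1-1/m}\|u\|_{C^m}^{1/m}$. The first claim follows, and the second is symmetric.
\end{proof}

Let $J_n\geq1$ be the smallest integer for which both $\{x_1,\ldots,x_n\}$ and $\{\mu_1,\ldots,\mu_n\}$ are $J_n$-separated.

\begin{lemma}\label{separation}
If Algorithm \ref{EIM} performs $n$ steps, then $J_n\leq C\log(n+2)$ and
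\[
|x_i-x_k|\gtrapprox n^{-b},\qquad|\mu_i-\mu_k|\gtrapprox n^{-\tilde b},\qquad1\leq i<k\leq n.
\]
\end{lemma}
\begin{proof}
By \eqref{schur}, $u=S_{k-1}(\cdot,\mu_k)$ equals $Gc$ for a measure $c$ on $\{\mu_1,\ldots,\mu_k\}$, so $c\in\mathcal M_{k,J_n}(\mathcal P)$. We have $u(x_i)=0$ and $|u(x_k)|\geq\gamma\|u\|>0$. Lemma \ref{markov} applied to $u$, and in the same way to $S_{k-1}(x_k,\cdot)$, gives
\begin{equation}\label{loop}
|x_i-x_k|\geq C^{-1}n^{-b}J_n^{-\kappa},\qquad|\mu_i-\mu_k|\geq C^{-1}n^{-\tilde b}J_n^{-\kappa}.
\end{equation}
If $J_n\geq2$, then by minimality one of these distances is smaller than $r2^{1-J_n}$. Hence $2^{J_n}\leq Cn^{\max(b,\tilde b)}J_n^\kappa$, which implies $J_n\leq C\log(n+2)$. Inserting this bound in \eqref{loop} proves the lemma.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{mainthm}
For every nondegenerate $G$, and hence for almost every $G\in\mathcal C$, every run of Algorithm \ref{EIM} satisfies
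\begin{equation}\label{main}
E_n\gtrapprox n^{-\alpha},\qquad n^{\frac12}\lessapprox\Lambda_n\lessapprox n^{1+\alpha}E_n,\qquad n\geq1.
\end{equation}
Moreover, the following statements hold.
\begin{itemize}
\item[(1)] At every stopping index, $E_n\leq Cn^{\frac12-\alpha}$ and $\Lambda_n\lessapprox n^{\frac32}$.
\item[(2)] For every $n\geq1$, $(\Lambda_1\cdots\Lambda_n)^{\frac1n}\lessapprox n^{\frac32}$.
\item[(3)] For every $n\geq1$, $\Lambda_n\leq(n+1)^{C+\frac14\log n}$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Lower bound for $E_n$.} Nondegeneracy gives $E_0>0$. Suppose that $n\geq1$ steps have been performed. By a volume comparison, some $\mu\in\mathcal P$ has distance at least $\frac14n^{-1/p}$ from $\mu_1,\ldots,\mu_n$. Let $k$ be the smallest integer with $r2^{-k}\leq\frac14n^{-1/p}$, and let $J=\max(k,J_n)\leq C\log(n+2)$. The measure
\[
c=\delta_\mu-\sum_j\tilde h_j(\mu)\delta_{\mu_j}
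\]
belongs to $\mathcal M_{n+1,J}(\mathcal P)$, and $Gc=S_n(\cdot,\mu)$. Applying \eqref{coef} to the point $\mu$ gives $\|c\|_J\geq C^{-1}n^{-l/p}$. By \eqref{NDx}, $E_n\geq\|Gc\|\gtrapprox n^{-\alpha}$. In particular, the iteration never breaks off.

\emph{Upper bound for $\Lambda_n$.} By the previous step we may assume $\Lambda_n\geq2$. Choose $x\in\Omega$ with $\sum_i|h_i(x)|=\Lambda_n$, and let $u=\sum_i{\rm sign}(h_i(x))h_i\in X_n$. Then $u(x)=\|u\|=\Lambda_n$, while $|u(x_i)|\leq1$. Lemmas \ref{markov} and \ref{separation} show that $|x-x_i|\gtrapprox n^{-b}$ for all $i$. Therefore $\{x,x_1,\ldots,x_n\}$ is $k$-separated for some $k\geq1$ with $2^k\lessapprox n^b$. The measure
\[
a=\delta_x-\sum_ih_i(x)\delta_{x_i}\in\mathcal M_{n+1,k}(\Omega)
\]
satisfies $G^\top a=S_n(x,\cdot)$. Using \eqref{coef} on $\Omega$ and then \eqref{NDy}, we obtain
\[
\Lambda_n\leq\sqrt n\Big(\sum_ih_i(x)^2\Big)^{\frac12}\leq C\sqrt n\,2^{km}\|a\|_k\lessapprox n^{\frac12+bm+\frac lp}E_n=n^{1+\alpha}E_n.
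\]

\emph{Lower bound for $\Lambda_n$.} Since $\Lambda_n\geq1$, we may assume $n\geq4\dim V_0$. Put $J=J_n$. The measures on $\{\mu_1,\ldots,\mu_n\}$ form a Hilbert space $H$ with norm $\|\bullet\|_J$ and inner product $(\bullet,\bullet)_J$. Write $h_k=Gc^k$ with $c^k\in H$. By \eqref{NDx},
\begin{equation}\label{lowersum}
\Lambda_n\geq\sum_{k=1}^n\int_\Omega|h_k|\,d\pi_{n,J}\gtrapprox n^{-\frac md}\sum_{k=1}^n\|c^k\|_J.
\end{equation}
Let $j$ be the largest integer with $\dim V_j\leq n/4$, so that $2^{-jm}\leq Cn^{-m/d}$. By \eqref{mixed} and \eqref{dual}, there are $w^1,\ldots,w^n\in H$ such that
\[
((I-Q_j)Gc)(x_i)=(w^i,c)_J\quad\text{for all }c\in H,\qquad\|w^i\|_J\leq W:=C\sqrt{nJ}\,n^{-\frac md}.
\]
Let $P$ be the orthogonal projector of $\mathbb R^n$ onto the orthogonal complement of $\{(v(x_i))_{i\leq n}:v\in V_j\}$. The vector $(h_k(x_i))_{i\leq n}$ is the $k$-th unit vector, and $P$ annihilates $((Q_jh_k)(x_i))_{i\leq n}$. Consequently
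\[
P_{kk}=(\bar w^k,c^k)_J,\qquad\bar w^k:=\sum_iP_{ki}w^i.
\]
Since $\sum_k(1-P_{kk})\leq n/4$, at least $n/2$ indices satisfy $P_{kk}\geq1/2$. Since $\sum_k\|\bar w^k\|_J^2\leq\sum_i\|w^i\|_J^2\leq nW^2$, at most $n/4$ indices satisfy $\|\bar w^k\|_J>2W$. Thus $\|c^k\|_J\geq1/(4W)$ for at least $n/4$ indices. Now \eqref{lowersum} gives $\Lambda_n\gtrapprox n^{1-m/d}/W\gtrapprox n^{1/2}$, and \eqref{main} is proved.

\emph{Consequences.} At a stopping index, \eqref{mean} gives $E_n\leq\gamma^{-1}\min_{k<n}E_k\leq Cn^{1/2-\alpha}$, so (1) follows from \eqref{main}. For (2), multiply the upper bounds in \eqref{main} and use \eqref{mean} with $n+1$ in place of $n$.

For (3) we follow Wilkinson \cite{Wilkinson}. For $1\leq s\leq n+1$, let $M_s$ be the arithmetic mean of $\log E_n,\ldots,\log E_{n+1-s}$. By \eqref{pivots} and Hadamard's inequality,
\[
M_s\leq\log E_{n+1-s}+\log(\sqrt s/\gamma).
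\]
For $s\geq2$ we have $sM_s=(s-1)M_{s-1}+\log E_{n+1-s}$, and hence $M_{s-1}\leq M_s+\log(\sqrt s/\gamma)/(s-1)$. Summation gives
\[
\log E_n=M_1\leq M_{n+1}+\tfrac14\log^2n+C\log(n+1).
\]
Now (3) follows from \eqref{mean} and \eqref{main}.
\end{proof}

If $\alpha>1/2$, then by \eqref{mean} every tolerance $\tau\in(0,E_0)$ is reached, after $n\leq C\tau^{-1/(\alpha-1/2)}$ steps. By Theorem \ref{mainthm}, the resulting operator satisfies
\[
\|f-\Pi_nf\|\lessapprox n^{\frac32}\,{\rm dist}(f,X_n)\qquad\text{for every }f\in C(\Omega),
\]
and it amplifies errors in the point values by at most $n^{3/2}$, up to logarithms. Part (2) estimates the geometric mean in \eqref{Libound}. It also shows that, for each $t>3/2$, the proportion of indices $k\leq n$ with $\Lambda_k>n^t$ is at most $3/(2t)+o(1)$.

\begin{remark}
The proof of \eqref{main} uses Step 1 only through Lemma \ref{separation}. There it suffices that the pivot is nonzero and at least $\gamma$ times the maximum of $|S_{n-1}|$ on each of the two slices $x=x_n$ and $\mu=\mu_n$. Thus \eqref{main} also holds for cross approximation with rook pivoting.
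\end{remark}

\subsection{Training Grids and an Exceptional Family}
In practice the maximum in Step 1 is taken over finite sets. Grids of polynomial size are sufficient. Let $\Omega_s=\Omega\cap2^{-s}\mathbb Z^d$, $\mathcal P_s=\mathcal P\cap2^{-s}\mathbb Z^p$ and $b_*=\max(b,\tilde b)$.

\begin{corollary}
Let $G$ be nondegenerate and $2^s\geq CN^{b_*}\log^\kappa(N+2)$, with $C$ and $\kappa$ sufficiently large. Suppose that $(x_n,\mu_n)$ maximizes $|S_{n-1}|$ over $\Omega_s\times\mathcal P_s$ for $n\leq N$. Then these are $N$ steps of Algorithm \ref{EIM} with $\gamma=1/2$. In particular, Theorem \ref{mainthm} holds for $n\leq N$.
\end{corollary}
\begin{proof}
Suppose that the claim holds for the first $n<N$ steps. For $t\geq s$, let $T_t$ be the maximum of $|S_n|$ over $\Omega_t\times\mathcal P_t$, and let $\eta_t=CN^{b_*}(t+1)^\kappa2^{-t}$. The assumption on $s$ ensures that $\sum_{t\geq s}\eta_t\leq1/4$.

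For $\mu\in\mathcal P_t$, the function $S_n(\cdot,\mu)$ equals $Gc$ for a measure $c$ on at most $N$ points of $\mathcal P_t$. These points are $(t+\lceil\log_2r\rceil)$-separated. Lemma \ref{markov} gives
\[
(1-\eta_t)\|S_n(\cdot,\mu)\|\leq T_t.
\]
In the same way, $(1-\eta_t)\|S_n(x,\cdot)\|\leq\max_{\mu\in\mathcal P_t}|S_n(x,\mu)|$ for $x\in\Omega_{t+1}$. Hence $(1-\eta_t)^2T_{t+1}\leq T_t$, and $E_n=\lim_{t\to\infty}T_t\leq2T_s$. Step $n+1$ is therefore admissible with $\gamma=1/2$.
\end{proof}

The words ``almost every'' in Theorem \ref{mainthm} cannot be omitted, whatever the smoothness. The following is a smooth version of the example in \cite{MNPP}.

\begin{example}
Let $d=p=1$ and $z_i=2^{-i}$. For $j\geq1$, choose $f_j\in C^\infty[0,1]$ with $\|f_j\|=f_j(z_j)=1$, with $f_j(z_i)=0$ for $i<j$, and with $f_j=-1$ on $[0,z_{j+1}]$. Choose smooth functions $\chi_j$ with disjoint supports and $\|\chi_j\|=\chi_j(y_j)=1$. If $t_j>0$ decreases fast enough, then
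\[
G(x,\mu)=\sum_{j\geq1}t_jf_j(x)\chi_j(\mu)
\]
is a $C^\infty$ function. The classical EIM may select $(x_n,\mu_n)=(z_n,y_n)$, because then $S_n=\sum_{j>n}t_jf_j\chi_j$. Every $n$ is a stopping index. The interpolant of the constant $1$ is $\sum_{j\leq n}2^{j-1}f_j$, which equals $1-2^n$ at $x=0$. Hence $\Lambda_n\geq2^n-1$ for all $n$.
\end{example}

\section{Stability for Perturbed Snapshots}\label{secNoise}
The constants in Theorem \ref{mainthm} depend on the family, and the perturbation \eqref{probe} has finite smoothness. We now give a nonasymptotic result with absolute constants and no smoothness assumption.

Let $\Omega$ be a set of $N$ points, let $\mathcal P=\{1,\ldots,M\}$, and let $K=\{g_1,\ldots,g_M\}$ consist of arbitrary functions $\Omega\to[-1,1]$. The formulas of Subsection \ref{subsecAlg} remain valid. Recall that
\[
d_\rho(K)=\min_{\dim V\leq\rho}\ \max_j\ {\rm dist}(g_j,V).
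\]
We run the classical EIM on the perturbed snapshots
\[
\tilde g_j=g_j+\sigma\xi_j,
\]
where the values $\xi_j(x)$ are independent and uniform on $[-1,1]$. The quantities $E_n$, $\Pi_n$ and $\Lambda_n$ refer to this run.

\begin{theorem}\label{noisethm}
Let $0<\sigma\leq1/2$ and $\rho\geq1$ satisfy $d_\rho(K)\leq\sigma$. Put $n_0=\lceil2\rho\log_2(1/\sigma)\rceil$, and assume $M\geq16n_0\log(N/\sigma)$. Stop the iteration at the first $n\geq0$ with $E_n\leq16\sigma\sqrt{n+1}$. Then $n<n_0$, and with probability at least $1-e^{-M/2}$,
\[
\Lambda_n\leq160(n+1),\qquad\max_j\|g_j-\Pi_ng_j\|\leq177(n+1)\sigma.
\]
\end{theorem}
\begin{proof}
Suppose that $E_k>16\sigma\sqrt{k+1}$ for all $k<n_0$. Then the geometric mean of $E_0,\ldots,E_{n_0-1}$ exceeds $16\sigma\sqrt{n_0/e}$. On the other hand, Lemma \ref{detlemma} applies to the pivot matrix with $w_s=2$ for $s\leq\rho$ and $w_s=2\sigma$ for $s>\rho$. By \eqref{pivots}, the geometric mean is at most
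\[
\sqrt{2en_0}\cdot2\sigma\cdot\sigma^{-2\rho/n_0}\leq4\sigma\sqrt{2en_0}.
\]
Since $4\sqrt2\,e<16$, this is a contradiction. Hence $n<n_0$.

Let $s=\min(n_0,N)$. We claim that, with probability at least $1-e^{-M/2}$,
\begin{equation}\label{sparse}
\max_j|\langle a,\tilde g_j\rangle|\geq\frac\sigma{10}\|a\|_{\ell_2}\qquad\text{for all }a\in\mathbb R^\Omega\text{ with at most }s\text{ nonzero entries}.
\end{equation}
For a fixed unit vector $a$, \eqref{smallball} and independence give
\[
\mathbb P\Big(\max_j|\langle a,\tilde g_j\rangle|\leq\sigma/5\Big)\leq(\sqrt2/5)^M\leq e^{-M}.
\]
For each support of size $s$, take an $\ell_2$-net of radius $\sigma/(20\sqrt s)$ in the unit sphere. These nets can be chosen to contain together at most
\[
(60N\sqrt s/\sigma)^s\leq(N/\sigma)^{8s}\leq e^{M/2}
\]
vectors. Since $\|\tilde g_j\|\leq2$, replacing a unit vector by a nearest point of its net changes $\langle a,\tilde g_j\rangle$ by at most $\sigma/10$. A union bound proves the claim.

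Assume \eqref{sparse}, and let $x\notin\{x_1,\ldots,x_n\}$. The vector $a=\delta_x-\sum_ih_i(x)\delta_{x_i}$ has at most $s$ nonzero entries, and $\max_j|\langle a,\tilde g_j\rangle|\leq E_n$ by \eqref{schur}. Therefore
\[
\sum_i|h_i(x)|\leq\sqrt n\,\|a\|_{\ell_2}\leq10\sqrt n\,E_n/\sigma\leq160(n+1).
\]
At the interpolation points the sum equals one. This proves the bound for $\Lambda_n$. Finally, $\|g_j-\Pi_ng_j\|\leq E_n+(1+\Lambda_n)\sigma\leq177(n+1)\sigma$.
\end{proof}

The condition on $M$ can always be met by repeating snapshots with independent perturbations. If $d_\rho(K)\leq Ce^{-c\rho^{1/p}}$, as for families that depend analytically on $p$ parameters, then $n_0=O(\log^{p+1}(1/\sigma))$. Theorem \ref{noisethm} then gives an error $O(\sigma\log^{p+1}(1/\sigma))$ on the original snapshots. The Lebesgue bound has the same order as in \cite{LWZ}. It is obtained here at termination, with nested points and without exchanges, and the basis consists of the perturbed snapshots.

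\section{Concluding Remarks}
We have shown that exponential instability of the EIM is confined to a null set of families in every space $\mathcal C$ of finite mixed smoothness. Outside this set the Lebesgue constant at termination lies between $n^{1/2}$ and $n^{3/2}$ up to logarithms, in all dimensions. For arbitrary discrete data, a small random perturbation yields a linear bound.

Three questions remain open. First, Theorem \ref{mainthm} is a statement about almost every family. It does not decide whether a prescribed unperturbed family, such as an analytic kernel or the ReLU dictionary considered in \cite{Li}, has polynomial Lebesgue constants. Second, we have not determined the exact generic exponent. The computations reported in \cite{MNPP,BMS} and Theorem \ref{noisethm} suggest the value one. Third, at an arbitrary index we obtain only a quasi-polynomial bound. By \eqref{main}, a polynomial bound would follow from polynomial growth of the residuals $E_n$. For general matrices the growth under complete pivoting can be quasi-polynomial \cite{SU}, so such an improvement would have to use genericity once more.

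\end{document}
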